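# Unsupervised learning of binary vectors: the number of patterns needed for a perfect match

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary direction $\mathbf B\in\{-1,+1\}^N$ is to be learned from $\alpha N$ patterns which are standard Gaussian except along $\mathbf B$. For Gaussian projections, replica theory predicts that Gibbs learning converges to $\mathbf B$ exponentially in $\alpha$, once $N$ has been sent to infinity. We treat a general projection density, with no smoothness assumption, and any vanishing fraction of wrong components, down to no error at all. We prove that the required number of patterns has a sharp threshold, given by a one-dimensional maximization. Gibbs learning attains it and no estimator does better. Convergence is exponential when the Fisher information $I$ is finite, and the perfect match then takes $2N\ln N/I$ patterns. We give a necessary and sufficient condition for a perfect match at finite $\alpha$, and show that every intermediate order $N(\ln N)^\beta$ occurs. In the Gaussian scenario the last errors obey Poisson laws, and the threshold is attained in polynomial time.

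## 1 Introduction

Inference problems with discrete unknowns have a feature with no continuous counterpart: a finite amount of noisy data can fix the answer exactly. The thermodynamic limit is blind to this event, since it does not distinguish zero errors from $o(N)$ errors. Here we locate it in a standard model of unsupervised learning [1, 2, 3].

A direction $\mathbf B$ is drawn uniformly from $\{-1,+1\}^N$. The data consist of $p=\alpha N$ independent patterns $\boldsymbol\xi^\mu$, each with density $f(\mathbf B\cdot\boldsymbol\xi/\sqrt N)$ relative to the standard Gaussian measure on $\mathbb R^N$. The projection $b=\mathbf B\cdot\boldsymbol\xi/\sqrt N$ thus has law $\mathcal P(b)\,db=f(b)\,\mathcal Db$, where $\mathcal Db=db\,e^{-b^2/2}/\sqrt{2\pi}$. The function $f$ is known, independent of $N$, and not almost everywhere equal to 1. Our only further assumption is

$$\int\mathcal Db\,f\,(\ln_+f)^k<\infty\quad\text{for all }k,\tag{1}$$

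where $\ln_+=\max(\ln,0)$. It holds, for instance, for every bounded $\mathcal P$ with finite moments. Zeros, jumps and integrable power-law divergences are all allowed. In the *Gaussian scenario* [3], $b$ is normal with mean $B$ and variance $1-A>0$. Then $f\propto e^{-U}$ with $U(b)=(Ab^2/2-Bb)/(1-A)$.

Copelli and Van den Broeck [4] solved the binary Gaussian scenario with replicas. They found that the overlap of Gibbs learning tends to 1 exponentially in $\alpha$, and that the best binary estimator is the clipped posterior mean; see [5] for general smooth distributions. For supervised Ising perceptrons, replicas predict perfect learning at finite $\alpha$ [6], under conditions which Uezu classified for power-law rules [7].

Replica formulas at fixed $\alpha$ have since been proved for positively spiked covariance matrices [8] and for supervised generalized linear models [9]. They leave $o(N)$ errors undetermined. Earlier rigorous bounds for nonsmooth distributions [10] concern spherical directions. The threshold for exact recovery is known for two-component Gaussian mixtures [11], which correspond to $B=0$, $A<0$ when patterns and components are interchanged. Poisson limits near such thresholds were obtained in [12, 13] for related Gaussian problems.

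We ask how many patterns are needed to make fewer than $\varepsilon N$ errors, where $\varepsilon=\varepsilon_N\to0$ at any rate. We answer this for every $f$ satisfying (1).

Section 2 introduces the relevant functions. Section 3 states the threshold and shows that Gibbs learning attains it, and section 4 shows that it cannot be improved. Section 5 examines the clipping of continuous vectors. Conclusions and technical derivations follow.

## 2 Unsupervised learning

Gibbs learning draws a binary vector $\mathbf J$ from the posterior

$$Q(\mathbf J)\propto\prod_{\mu=1}^p f(\mathbf J\cdot\boldsymbol\xi^\mu/\sqrt N).$$

We write $W_p=-\ln Q(\mathbf B)$. Its mean $S_p=\mathbb EW_p$ is the entropy of $\mathbf B$ given the data. The number of errors $d(\mathbf J,\mathbf B)$ is the Hamming distance, minimized over $\pm\mathbf B$ when $f$ is even. We put $H(x)=\int_x^\infty\mathcal Dz$, denote the norm of $L^2(\mathcal Db)$ by $\|\cdot\|$, and use $C$ for constants independent of $N$.

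Let $T_Ru(x)=\int\mathcal Dz\,u(Rx+z\sqrt{1-R^2})$. Then $f_t=T_{\sqrt{1-t}}f$ is the density of $\sqrt{1-t}\,b+\sqrt t\,z$ relative to $\mathcal Db$. Define

$$K(u)=\int\mathcal Db\,u\ln u,\qquad I(u)=4\|(\sqrt u)'\|^2,\qquad \Delta(t)=K(f)-K(f_t).$$

We abbreviate $K=K(f)\in(0,\infty)$ and $I=I(f)\in(0,\infty]$, with $I=\infty$ if $\sqrt f$ has no square-integrable derivative. De Bruijn's identity gives $\Delta'(t)=I(f_t)/[2(1-t)]$, and the Bakry–Émery inequality makes this nonincreasing in $t$ [14]. Hence $\Delta$ is continuous and concave on $[0,1]$, and

$$\Delta(t)\ge tK,\qquad I(f_t)\le 2\Delta(t)/t,\qquad \lim_{t\to0}2\Delta(t)/t=I.\tag{2}$$

The binary prior enters through

$$s(t)=\inf_{x\ge0}\Big[\frac{xt}2+\int\mathcal Dz\,\ln\big(1+e^{-2x-2z\sqrt x}\big)\Big].$$

The integral lies between $H(\sqrt x)\ln2$ and $e^{-x/2}$, the upper bound coming from $\ln(1+y^2)\le y$. The choice $x=2\ln(1/t)$ gives an upper bound on $s$. Treating $x$ above and below $2(1-\theta)\ln(1/t)$ separately, for small $\theta>0$, gives a matching lower bound. Thus

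$$s(t)\le t\ln(e/t),\qquad s(t)\sim t\ln(1/t)\quad(t\to0).\tag{3}$$

At fixed $\alpha$,

$$\lim_{N\to\infty}S_p/N=\max_{0\le t\le1}\,[s(t)-\alpha\Delta(t)].\tag{4}$$

We deduce this from [9] in appendix A. In the Gaussian scenario,

$$\Delta(t)=\frac12\Big[(B^2-A)t+\ln\frac{1-A+At}{1-A}\Big],\qquad I=B^2+\frac{A^2}{1-A},$$

and (4) is the entropy found in [4], with overlap $R_G=1-t$.

We also need to compare two candidates directly. Let $a_k$ be the coefficients of $g=\sqrt f$ in the orthonormal Hermite basis, and set

$$\rho(R)=\int\mathcal Db\,g\,T_Rg=\sum_ka_k^2R^k,\qquad h(t)=1-\rho(1-t).$$

On $[0,1]$ we have $0<t\,h(1)\le h(t)\le tI/4$ for $t>0$. For given $\mathbf B$ and $\mathbf J$ with overlap $R=\mathbf J\cdot\mathbf B/N$, the likelihood ratio $\Lambda(\mathbf J)=Q(\mathbf J)/Q(\mathbf B)$ satisfies

$$\mathbb E\,Q(\mathbf J)\le\mathbb E\sqrt{\Lambda(\mathbf J)}=\rho(R)^p.\tag{5}$$

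The functions $\Delta$ and $2h$ need not be close for irregular $f$. They do become comparable, with the sharp constant, after a slight change of scale. For fixed $\theta\in(0,1)$, $\tau=t^{1-\theta}$ and $t\to0$, appendix B shows that

$$\frac{\Delta(\tau)}\tau\le(1+o(1))\frac{2h(t)}t,\qquad \frac{2h(\tau)}\tau\le(1+o(1))\frac{\Delta(t)}t.\tag{6}$$

## 3 Gibbs learning

Define

$$\alpha^*(\varepsilon)=\max_{\varepsilon\le t\le1}\frac{s(t)}{\Delta(t)},\qquad \alpha_c=\lim_{\varepsilon\to0}\alpha^*(\varepsilon)\in(0,\infty].\tag{7}$$

**Theorem 1.** *Assume (1). Fix $\eta\in(0,1)$, and let $\varepsilon=\varepsilon_N\ge1/N$ tend to zero as $N\to\infty$.*

*(a) If $\alpha\ge(1+\eta)\alpha^*(\varepsilon)$, a Gibbs sample makes fewer than $\varepsilon N$ errors with probability tending to 1. If $f$ is not even, so does the clipped posterior mean $\mathbf J_{bb}$.*

*(b) If $\alpha\le(1-\eta)\alpha^*(\varepsilon)$, the probability that any given estimator makes fewer than $\varepsilon N$ errors tends to 0.*

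The choice $\varepsilon=1/N$ shows that the perfect match occurs at $p=N\alpha^*(1/N)$.

### 3.1 Asymptotics

If $I<\infty$, equations (2) and (3) give

$$\alpha^*(\varepsilon)\sim\frac{2\ln(1/\varepsilon)}I .\tag{8}$$

Therefore $d/N=e^{-(1+o(1))\alpha I/2}$ in probability whenever $\alpha\to\infty$ with $\alpha\le(2-\eta)\ln N/I$. This proves the exponential law of [4, 5] and extends it all the way to the perfect match. In the Gaussian scenario the latter occurs at

$$p\sim\frac{2N\ln N}{B^2+A^2/(1-A)}.$$

If $I=\infty$, then $\alpha^*(\varepsilon)=o(\ln(1/\varepsilon))$, and convergence is faster than any exponential.

To go further, put $r(t)=s(t)/\Delta(t)$ and $\tilde r(t)=t\ln(1/t)/[2h(t)]$. Both are bounded away from $t=0$. By (3) and (6),

$$r(t^{1-\theta})\ge(1-\theta-o(1))\,\tilde r(t),\qquad \tilde r(t^{1-\theta})\ge(1-\theta-o(1))\,r(t).$$

Since $t^{1-\theta}\ge t$ and $\theta$ is arbitrary, we obtain the following.

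**Corollary.** *A perfect match is possible at finite $\alpha$ if and only if*

$$\liminf_{t\to0}\frac{h(t)}{t\ln(1/t)}>0.\tag{9}$$

*In that case its threshold is $\alpha_c$. Otherwise $\alpha^*(\varepsilon)\sim\max_{\varepsilon\le t\le1}\tilde r(t)$.*

For example, let $\mathcal P$ vanish for $b<0$ and equal $\kappa b^a[\ln(1/b)]^{-\beta}$ on some interval $(0,b_0)$, with $a>-1$ and $0\le\beta<1$. Suppose that (1) holds and that $g$ has a square-integrable derivative on $(b_0/2,\infty)$. Appendix C gives:

| Edge | Patterns needed for the perfect match |
|---|---|
| $a>1$ | $2N\ln N/I$ |
| $a=1$, $0<\beta<1$ | $2^{2-\beta}(1-\beta)\kappa^{-1}N(\ln N)^\beta$ |
| $a=1$, $\beta=0$ | $\alpha_cN$, with $4/\kappa\le\alpha_c<\infty$ |
| $a<1$ | $\alpha_cN$, with $\alpha_c<\infty$ |

The second line shows that infinite Fisher information does not guarantee perfect learning at finite $\alpha$.

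### 3.2 Reaching the threshold

We prove (a) for Gibbs learning in the stronger form $\Pr(d\ge\varepsilon N/4)\to0$.

*Nearby vectors.* Let $\max(1,\varepsilon N/4)\le k\le\delta N$, $t=2k/N$ and $\tau=t^{1-\theta}$. For large $N$ we have $\tau\ge\varepsilon$, so $\alpha\ge(1+\eta)s(\tau)/\Delta(\tau)$. Choose $\theta$ small and then $\delta$ small. Equations (3) and (6) then give

$$p\,h(t)\ge(1+\eta/2)\,k\ln(N/2k).$$

At most $2(eN/k)^k$ vectors lie at distance $k$. By (5), after decreasing $\delta$ if necessary,

$$\Pr(d=k)\le2(eN/k)^ke^{-ph(2k/N)}\le2(2k/N)^{\eta k/4}.\tag{10}$$

The last expression tends to zero for each $k$ and is at most $2(2\delta)^{\eta k/4}$. Its sum over $k$ therefore tends to zero.

*Distant vectors.* The equality $\rho(R)=1$ holds only at $R=1$, and at $R=-1$ if $f$ is even. So there is $\rho_0<1$ such that $\rho\le\rho_0$ whenever $d>\delta N$. If $\alpha_c=\infty$, then $\alpha\to\infty$ and $\Pr(d>\delta N)\le2^N\rho_0^p\to0$.

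If $\alpha_c<\infty$, let $Q_1$ be the posterior built from the first $p_1=\lfloor\alpha_cN\rfloor$ patterns. For large $N$, at least $\eta\alpha_cN/2$ patterns remain, and (4) gives $S_{p_1}=o(N)$. For fixed $\gamma>0$, the list

$$\mathcal L=\{\mathbf J:Q_1(\mathbf J)\ge e^{-\gamma N}\}$$

has at most $e^{\gamma N}$ members. By Markov's inequality it contains $\mathbf B$ with probability tending to 1. The same holds for the Gibbs sample, which has the same joint law with the data as $\mathbf B$.

When $\mathbf B\in\mathcal L$, the first $p_1$ patterns contribute at most a factor $e^{\gamma N}$ to $\Lambda(\mathbf J)$. Applying (5) to the remaining patterns gives

$$\Pr(d>\delta N)\le o(1)+e^{3\gamma N/2}\rho_0^{\,p-p_1}.$$

This tends to zero if $\gamma$ is small enough. ∎

### 3.3 The Gaussian scenario

Here the transition can be resolved on the scale of single errors.

**Theorem 2.** *In the Gaussian scenario, let $NH(\sqrt{\alpha I})\to\omega\in(0,\infty)$. The number of errors of a Gibbs sample converges in law to a Poisson variable of mean $\pi\omega/2$. For $B\ne0$, that of $\mathbf J_{bb}$ converges to a Poisson variable of mean $\omega$.*

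The factor $\pi/2$, found in [4] for macroscopic overlaps, thus survives down to the last errors.

*Proof.* We have $\alpha=O(\ln N)$ and $Ne^{-\alpha I/2}=O(\sqrt{\ln N})$. Also $h(t)=tI/4+O(t^2)$, because $\sum k^2a_k^2<\infty$. For $\ln N\le k\le\delta N$ and small $\delta$, the first inequality in (10) gives

$$\Pr(d=k)\le2\big(Ck^{-1}\sqrt{\ln N}\,N^{Ck/N}\big)^k\le2(Ck^{-1/4})^k .$$

Distant vectors are excluded as before. Hence $Q$ is carried, up to vanishing mass, by vectors with at most $\ln N$ errors. For $B=0$ we identify $\mathbf J$ with $-\mathbf J$.

By symmetry take $\mathbf B=(1,\dots,1)$. Write $\xi_j^\mu=z_j^\mu+(b_\mu-\bar z^\mu)/\sqrt N$, where the $z_j^\mu$ are independent standard normal variables, independent of the $b_\mu$, and $\bar z^\mu=\sum_jz^\mu_j/\sqrt N$. Flipping a set $F$ of components gives exactly

$$\ln\Lambda=\frac2{\sqrt N}\sum_{j\in F}\sum_\mu U'(b_\mu)\xi_j^\mu-\frac{2A}{(1-A)N}\sum_{i,j\in F}\sum_\mu\xi_i^\mu\xi_j^\mu .$$

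The variables $\zeta_j=\sum_\mu U'(b_\mu)z_j^\mu/[\sum_\mu U'(b_\mu)^2]^{1/2}$ are independent and standard normal. Moreover $\mathbb EU'(b)^2=I$ and $\mathbb E\,bU'(b)=A-B^2$.

By Bernstein's inequality and a union bound, with probability tending to 1 we have $N^{-1}\sum_\mu\xi_i^\mu\xi_j^\mu=\alpha\delta_{ij}+O(\ln N/\sqrt N)$ for all $i,j$, and $\max_j|\zeta_j|=O(\sqrt{\ln N})$. The empirical averages of $U'(b)^2$ and $U'(b)(b-\bar z)$ fluctuate by $O_P(p^{-1/2})$. Hence, uniformly over $|F|\le\ln N$,

$$\ln\Lambda=\sum_{j\in F}L_j+o_P(1),\qquad L_j=-2\alpha I+2\sqrt{\alpha I}\,\zeta_j .$$

Let $Q'$ flip each component independently with probability $(1+e^{-L_j})^{-1}$. The density of $L_j$ is proportional to $e^{-x/2-x^2/(8\alpha I)}$. Since $\int e^{-x/2}(1+e^{-x})^{-1}dx=\pi$ and $\int_0^\infty e^{-x/2}dx=2$,

$$N\,\mathbb E(1+e^{-L_j})^{-1}\to\pi\omega/2,\qquad N\Pr(L_j>0)\to\omega .$$

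So $Q'$ is also carried by $|F|\le\ln N$, and the total variation distance between $Q$ and $Q'$ tends to zero in probability. After averaging over the $\zeta_j$, the number of flips under $Q'$ is binomial, which proves the first claim.

For the second, the expected number of $j$ with $|L_j|\le x$ is $O(x)$ for small $x$. With probability tending to 1, the errors of $\mathbf J_{bb}$ are therefore exactly the $j$ with $L_j>0$. Their number is again binomial. ∎

## 4 Optimal learning: the Bayesian perspective

### 4.1 The best binary vector

Let $f$ not be even. By section 3.2, with probability tending to 1 the set $G=\{\mathbf J:d(\mathbf J,\mathbf B)<\varepsilon N/4\}$ has posterior mass at least $3/4$. If $\mathbf J_{bb}$ is wrong at component $j$, the vectors that are wrong at $j$ have mass at least $1/2$. Those among them lying in $G$ have mass at least $1/4$. Summing over $j$,

$$\tfrac14\,d(\mathbf J_{bb},\mathbf B)\le\sum_{\mathbf J\in G}Q(\mathbf J)\,d(\mathbf J,\mathbf B)<\varepsilon N/4 .$$

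This completes Theorem 1(a). We now prove (b).

### 4.2 A lower bound on the entropy

Formula (4) says nothing about subextensive entropies. We replace it by a bound valid at finite $N\ge2$. For $t\in(0,1]$ with $tN>\Delta(t)$,

$$S_p\ge N(\ln2)\,e^{-x-\sqrt{2x}}-p\Delta(t),\qquad x=\frac{p\Delta(t)}{tN-\Delta(t)}.\tag{11}$$

The idea is to smooth the data, pay for the information removed, and then examine one component at a time.

Replacing each pattern by $\sqrt{1-t}\,\boldsymbol\xi+\sqrt t\,\mathbf z$, with fresh Gaussian noise, turns $f$ into $f_t$. The entropy increases by the mutual information between $\mathbf B$ and the original data, conditional on the smoothed data. Bound this information by a conditional relative entropy, using as reference the law of the original given the smoothed data when $f\equiv1$. The chain rule evaluates that relative entropy as $p[K(f)-K(f_t)]$. Hence

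$$0\le S_p(f_t)-S_p(f)\le p\Delta(t).\tag{12}$$

Next, $S_p(f_t)$ is at least $N$ times the entropy of $B_1$ given the smoothed data and all other components. This is a test between two equally likely data densities $P_+$ and $P_-$. As the binary entropy of $q$ is at least $2\ln2\min(q,1-q)$, the entropy of $B_1$ is at least $\ln2\int\min(P_+,P_-)$.

We estimate this integral by the classical tilting argument [15]. Let $h_0$ be $h(2/N)$ computed for $f_t$. By (2), $h_0\le I(f_t)/2N\le\Delta(t)/tN$. Under the product probability measure $\nu=\sqrt{P_+P_-}/(1-h_0)^p$, the variable $L=\ln(P_+/P_-)$ is a sum of $p$ independent symmetric terms. The inequality $uv\ln^2(u/v)\le(u-v)^2$ bounds the variance of each term by $8h_0/(1-h_0)$. Jensen's inequality now gives

$$\int\min(P_+,P_-)=(1-h_0)^p\,\mathbb E_\nu e^{-|L|/2}\ge e^{-x-\sqrt{2x}} .$$

Together with (12), this proves (11).

### 4.3 From entropy to failure

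A large entropy could be due to rare data sets. To exclude this, we show that $W_p$ concentrates even when its mean is far smaller than $N$.

**Lemma.** *Fix $c>0$. Suppose that $cN\le p_1\le N^2$, $p_0\le(1-c)p_1$ and $S_{p_1}\ge m\ge N^c$. Then there is $p\in(p_0,p_1]$ with $\Pr(W_p<m/2)\to0$.*

*Proof.* The entropy is nonincreasing in $p$, and $S_{p_0}/S_{p_1}\le N$. So some $p\in(p_0,p_1]$ has $S_{p-1}/S_p\le N^{1/(p_1-p_0)}$, which gives

$$p\,(S_{p-1}-S_p)\le CS_p\ln N.\tag{13}$$

Put $X=W_{p-1}-W_p=\ln[f(b_p)/Z]$, where $Z$ is the average of $f(\mathbf J\cdot\boldsymbol\xi^p/\sqrt N)$ over the posterior of the first $p-1$ patterns. Then $\mathbb EX=S_{p-1}-S_p$ and $\mathbb Ee^{-X}\le1$.

Given the first $p-1$ patterns, $Z$ is the density of $\boldsymbol\xi^p$ relative to the Gaussian measure. Hence $\Pr(Z<e^{-y})\le e^{-y}$. With (1), all moments of the positive part of $X$ are therefore bounded uniformly in $N$ and $p$.

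For $y\ge0$ and $X\le y$ one has $X^2\le(2+y)(X+e^{-X}-1)$, and the right side is never negative. Thus, for every $k$,

$$\mathbb EX^2\le(2+y)(S_{p-1}-S_p)+C_ky^{-k}.$$

Given $\mathbf B$, the patterns are independent, and by symmetry the law of $W_p$ does not depend on $\mathbf B$. The Efron–Stein inequality [16] gives $\operatorname{Var}W_p\le p\,\mathbb EX^2$. Taking $y=N^{c/2}$ and $k$ large, and using (13),

$$\operatorname{Var}W_p\le CN^{c/2}S_p\ln N+o(1)=o(S_p^2).$$

Chebyshev's inequality concludes the proof. ∎

To prove Theorem 1(b), write $\bar\alpha=\alpha_c$ if $\alpha_c<\infty$ and $\bar\alpha=\alpha^*(\varepsilon)$ otherwise. Take $p_0=\lfloor(1-\eta)\bar\alpha N\rfloor$ and $p_1=\lfloor(1-\eta/2)\bar\alpha N\rfloor$. By (2) and (3), $p_1=O(N\ln N)$.

If $\alpha_c<\infty$, equation (4) gives $S_{p_1}\ge m$ with $m$ proportional to $N$.

If $\alpha_c=\infty$, the maximizer $\tau\ge\varepsilon$ in (7) tends to zero, and $p_1\Delta(\tau)\le(1-\eta/2)N\tau\ln(e/\tau)$. In particular $\Delta(\tau)/\tau N\to0$. So (11) applies at $t=\tau$, with $x\le(1-\eta/2+o(1))\ln(1/\tau)$. For large $N$,

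$$S_{p_1}\ge N\tau^{1-\eta/2+o(1)}-N\tau\ln(e/\tau)\ge m:=N\tau^{1-\eta/3}\ge N^{\eta/3}.$$

In both cases $\varepsilon N\ln(e/\varepsilon)=o(m)$. Hence at most $2(e/\varepsilon)^{\varepsilon N}\le e^{m/4}$ vectors lie within distance $\varepsilon N$ of any estimate.

Now give the estimator the $p>p_0$ patterns of the Lemma, which can only help it. If it succeeds, then either $W_p<m/2$, or $\mathbf B$ is one of at most $e^{m/4}$ vectors, each of posterior weight at most $e^{-m/2}$. Its success probability is at most $\Pr(W_p<m/2)+e^{-m/4}$, which tends to zero. ∎

## 5 Transforming the components

Since sampling $Q$ may be difficult, it is natural to clip a continuous vector instead [17, 4].

### 5.1 The Gaussian scenario

Here clipping attains the threshold (8) in polynomial time, for all $A$ and $B$. We use Le Cam's one-step construction. Let $\alpha\ge(1+\eta)\alpha^*(\varepsilon)$ and $\mathbf e=\mathbf B/\sqrt N$.

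Use a small fixed fraction $\theta$ of the patterns to form a unit vector $\mathbf u$. For $B\neq0$, normalize $B\sum\boldsymbol\xi^\mu$. For $B=0$, take the top ($A<0$) or bottom ($A>0$) eigenvector of $\sum\boldsymbol\xi^\mu(\boldsymbol\xi^\mu)^T$, with a random sign. The sample mean and covariance have errors $O_P(\alpha^{-1/2})$ in norm. With the Davis–Kahan theorem [18], this gives $1-R=O_P(1/\alpha)$ for $R=\mathbf u\cdot\mathbf e$. For $B=0$ this holds after a global sign change, which does not affect $d$.

With the remaining $n$ patterns, set

$$\mathbf v=\mathbf u-\frac1{nI}\sum_\mu U'(\lambda_\mu)\,(\boldsymbol\xi^\mu-\lambda_\mu\mathbf u),\qquad\lambda_\mu=\mathbf u\cdot\boldsymbol\xi^\mu .$$

A Gaussian integration gives

$$\mathbb E[\mathbf v\mid\mathbf u]=\mathbf u+\frac{B^2(1-AR)+A^2R}{(1-A)I}\,(\mathbf e-R\mathbf u),$$

which differs from $\mathbf e$ by $O(1-R)$ in norm. Fluctuations in the plane of $\mathbf u$ and $\mathbf e$ are $O_P(n^{-1/2})$. Orthogonally to this plane, given the $\lambda_\mu$, the vector $\mathbf v$ is isotropic Gaussian with variance $(1+o_P(1))/nI$ per coordinate. Therefore

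$$\mathbf v=(1+o_P(1))\,\mathbf e+\mathbf w,\qquad\mathbf w\perp\mathbf e,\qquad|\mathbf w|^2=\frac{1+o_P(1)}{(1-\theta)\alpha I}.$$

By rotational symmetry about $\mathbf e$, the direction of $\mathbf w$ is uniform given $\mathbf v\cdot\mathbf e$ and $|\mathbf w|$. A spherical cap at height $y$ in $\mathbb R^{N-1}$ has measure at most $e^{-(N-1)y^2/2}$. So, on an event of probability tending to 1, each component of $\mathbf v$ has the wrong sign with conditional probability at most $e^{-(1-\theta-o(1))\alpha I/2}$. For small $\theta$ this is at most $\varepsilon^{1+\eta/2}$. Markov's inequality gives fewer than $\varepsilon N$ errors with probability tending to 1.

### 5.2 Singular distributions

When (9) holds, the strategy misses the transition altogether. Let $\mathbf v$ be a unit vector produced by any rule that commutes with rotations of the data. The law of $\mathbf v\cdot\mathbf e$ is unchanged if $\mathbf e$ is drawn uniformly from the sphere.

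The data carry at most $pK$ nats about $\mathbf e$, and the two caps $|\mathbf v\cdot\mathbf e|\ge1-\delta$ have total measure at most $(2\delta)^{(N-1)/2}$. By Fano's inequality, for $\delta<1/2$,

$$\Pr(|\mathbf v\cdot\mathbf e|\ge1-\delta)\le\frac{2\alpha K}{\ln(1/2\delta)}+o(1).$$

Outside this event, the uniformly oriented orthogonal part of $\mathbf v$ makes a positive fraction of the signs wrong, with probability tending to 1. Since $\delta$ is arbitrary, clipping leaves extensively many errors at every fixed $\alpha$. Gibbs learning leaves none for $\alpha>\alpha_c$.

## 6 Conclusions

The single ratio $s(t)/\Delta(t)$, maximized down to the desired accuracy, determines how many patterns are needed to learn a binary direction. The exponential learning curve of the Gaussian scenario is its finite-$I$ case. The same formula describes perfect learning at finite $\alpha$, characterized by (9), and a continuum of intermediate behaviors.

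Our Poisson laws and efficient algorithm are restricted to the Gaussian scenario. The width of the transition for general $f$, and the computational cost of reaching $\alpha_c$, remain open.

## Appendix

### A. The entropy at fixed $\alpha$

Let $h_2$ be the binary entropy function. We use Theorem 1 of [9] in the following special case. Take $n\sim\alpha'N$ standard Gaussian inputs $\mathbf x$, with labels in $\{0,1\}$ equal to 1 with probability $w(\mathbf B\cdot\mathbf x/\sqrt N)$, where $w$ is continuous. The entropy of $\mathbf B$ given inputs and labels, divided by $N$, then converges to

$$\sup_t\{s(t)-\alpha'[\Psi(1)-\Psi(1-t)]\},\qquad\Psi(q)=-\int\mathcal Dz\,h_2\big(T_{\sqrt q}w(z)\big).$$

We also use the fact that one extra pattern with density $u$ lowers the entropy by at most $K(u)$.

First let $f$ be bounded and continuous. Take $w=\delta f$ and $\alpha'=\alpha/\delta$, with $\delta$ small. The inputs labeled 1 are patterns with density $f$, and there are $\alpha N+O_P(\sqrt N)$ of them. The others have density $\tilde f=(1-\delta f)/(1-\delta)$, with $K(\tilde f)\le\|\tilde f-1\|^2=O(\delta^2)$. The supervised entropy is thus $S_p+O(\delta N)+o(N)$. Also

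$$\Psi(1)-\Psi(1-t)=\delta\Delta(t)+(1-\delta)[K(\tilde f)-K(\tilde f_t)]=\delta\Delta(t)+O(\delta^2),$$

uniformly in $t$. Letting $\delta\to0$ gives (4).

Next let $f$ be continuous. Write $f=(1-\delta)u+\delta v$, where $(1-\delta)u=\min(f,M)$. As $M\to\infty$ we have $\delta\to0$, $K(u)$ stays bounded, and

$$\delta K(v)\le\delta\ln(1/\delta)+\int_{f>M}\mathcal Db\,f\ln f\to0.$$

Revealing which mixture component produced each pattern changes the entropy by at most $p\,h_2(\delta)$. Replacing the $v$-patterns by $u$-patterns then changes it by at most $p\delta[K(u)+K(v)]$. Likewise, $K(f_t)$ is within $h_2(\delta)$ of $(1-\delta)K(u_t)+\delta K(v_t)$ for all $t$. So both sides of (4) are limits of those for $u$.

Finally, for general $f$, the function $f_\tau$ is continuous. Replacing $f$ by $f_\tau$ changes the left side of (4) by at most $\alpha\Delta(\tau)$, by (12). By concavity of $\Delta$, the same bound holds for the right side. Let $\tau\to0$.

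### B. Proof of (6)

Let $X,Y$ be standard normal with correlation $\sqrt{1-\tau}$. Put

$$\Phi(x,c)=x^2\ln(x^2/c^2)-x^2+c^2\ \ge(x-c)^2\qquad(x\ge0,\ c>0).$$

Then $\Delta(\tau)$ is the minimum of $\mathbb E\,\Phi(g(X),c(Y))$ over functions $c$, attained at $c^2=f_\tau$. In particular,

$$\Delta(\tau)\ge\mathbb E\operatorname{Var}(g(X)\mid Y)=h(\tau).\tag{14}$$

Let $v=T_{\sqrt{1-t}}\,g\ge0$. The Hermite expansion gives

$$\|v'\|^2=\sum_kk(1-t)^ka_k^2\le h(t)/t,\qquad\|g-v\|^2\le h(t).\tag{15}$$

*First inequality.* Choose $c(Y)^2=\mathbb E[v(X)^2\mid Y]+t^2$. Given $Y$, the variable $X$ is Gaussian with variance $\tau$. The Gaussian logarithmic Sobolev inequality [14] therefore gives

$$\mathbb E\,\Phi(v(X),c)\le2\tau h(t)/t+t^2.$$

The function $x\mapsto\sqrt{\Phi(x,c)}$ decreases on $[0,c]$ and increases afterwards. Its derivative is bounded in modulus by $C\sqrt{1+\ln_+(x/c)}$. Consequently

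$$\sqrt{\Phi(g,c)}\le\sqrt{\Phi(v,c)}+C|g-v|+C(g-v)_+\sqrt{\ln_+(g/c)} .$$

Now $c\ge t$ and $(g-v)_+^2\le f$. Splitting according to whether $\ln g\le t^{-\theta/2}$, and using (15) and (1),

$$\mathbb E\,(g-v)_+^2\ln_+(g/c)\le h(t)\big[\ln(1/t)+t^{-\theta/2}\big]+O(t^2).$$

Since $h(t)\ge t\,h(1)$, all these error terms are negligible compared with $\tau h(t)/t=t^{-\theta}h(t)$. Minkowski's inequality yields $\Delta(\tau)\le(1+o(1))\,2\tau h(t)/t$.

*Second inequality.* Since $0\le v\le\sqrt{f_t}$, we have $\|\sqrt{f_t}-v\|^2\le1-\|v\|^2=h(t)$. With (15) and (14), this gives $\|g-\sqrt{f_t}\|\le2\sqrt{\Delta(t)}$. As a function of $g$, the quantity

$$\sqrt{h(\tau)}=\Big[\sum_ka_k^2\big(1-(1-\tau)^k\big)\Big]^{1/2}$$

is a seminorm bounded by both $\|g\|$ and $\sqrt\tau\,\|g'\|$. Hence, by (2),

$$\sqrt{h(\tau)}\le\sqrt{\tau I(f_t)/4}+2\sqrt{\Delta(t)}\le(1+o(1))\sqrt{\tau\Delta(t)/2t}.$$

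### C. Densities with an edge

For $a>1$, the Fisher information is finite and (8) applies.

For $a<1$, write $h(t)=\frac12\mathbb E[g(X)-g(Y)]^2$, where $X,Y$ now have correlation $1-t$. Given $X\in(0,\sqrt t)$, we have $Y<0$ with probability at least $H(1)$. Thus $h(t)\ge\frac12H(1)\int_0^{\sqrt t}\mathcal P$, and (9) holds.

For $a=1$, put $\ell=\ln(1/t)$ and

$$j(t)=\int_{\sqrt t}^\infty\mathcal Db\,g'^2\sim\frac{\kappa\,(\ell/2)^{1-\beta}}{4(1-\beta)} .$$

We claim that $h(t)\sim t\,j(t)$.

For the upper bound, multiply $g$ by a cutoff rising linearly from 0 at $\sqrt t$ to 1 at $2\sqrt t$. The product has a derivative of norm at most $\sqrt j+O(1)$, and the remainder has norm $O(\sqrt t)$. The seminorm bounds of appendix B give $\sqrt{h}\le\sqrt t\,(\sqrt j+O(1))$.

For the lower bound, use (15) with $v'=\sqrt{1-t}\,T_{\sqrt{1-t}}\,g'$. Near the origin, $g'$ is nonnegative and regularly varying. By Cauchy–Schwarz, arguments away from the origin contribute $o(1)$ to $v'(b)$ for small $b$. So $v'(b)\ge(1-o(1))g'(b)$ uniformly on $\ell\sqrt t\le b\le1/\ell$, and this interval carries a fraction $1-o(1)$ of $j(t)$.

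Hence $\tilde r(t)\sim2^{2-\beta}(1-\beta)\ell^\beta/\kappa$, which gives the two middle lines of the table.

## References

[1] M. Biehl and A. Mietzner, J. Phys. A **27**, 1885 (1994).

[2] T. L. H. Watkin and J.-P. Nadal, J. Phys. A **27**, 1899 (1994).

[3] P. Reimann, C. Van den Broeck and G. J. Bex, J. Phys. A **29**, 3521 (1996).

[4] M. Copelli and C. Van den Broeck, *Unsupervised learning of binary vectors: a Gaussian scenario*, arXiv:cond-mat/9910365.

[5] M. Copelli, C. Van den Broeck and M. Opper, *Bayes-optimal performance in a discrete space*, arXiv:cond-mat/9906356.

[6] G. Györgyi, Phys. Rev. A **41**, 7097 (1990).

[7] T. Uezu, arXiv:cond-mat/0106654.

[8] L. Miolane, arXiv:1702.00473.

[9] J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, Proc. Natl. Acad. Sci. USA **116**, 5451 (2019); arXiv:1708.03395.

[10] D. Herschkowitz and M. Opper, Phys. Rev. Lett. **86**, 2174 (2001).

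[11] M. Ndaoud, *Sharp optimal recovery in the two-component Gaussian mixture model*, arXiv:1812.08078.

[12] H. Hu and Y. M. Lu, *The limiting Poisson law of massive MIMO detection with box relaxation*, IEEE J. Sel. Areas Inf. Theory **1** (2020).

[13] Y. Xie and X. Huo, arXiv:2612.42832.

[14] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[15] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, Inform. Control **10**, 65 (1967).

[16] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[17] J. Schietse, M. Bouten and C. Van den Broeck, Europhys. Lett. **32**, 279 (1995).

[18] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).
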